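\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\proj}[1]{\mathbb{#1}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Simulating Concordant Computations with Larger Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum computation is concordant if its state carries no quantum discord at any step. Such computations are known to be classically simulable when the gates act on at most two qubits or determine the local eigenbases unambiguously. Otherwise the known method calls for an NP-hard test of degeneracy. This paper gives simulations that avoid that test. For arbitrary gates of bounded size on qubits or qudits, the output can be sampled to small error in polynomial time if the depth is logarithmic. The same holds at any depth if the amounts by which degeneracies are broken avoid a single inverse-polynomial window. Every concordant computation with $T$ gates can be simulated in time $2^{O(\sqrt{T\log T})}$, and concordant computation is not universal unless $\mathrm{BQP}\subseteq\mathrm{MA}$. For Clifford and Toffoli gates in odd prime dimension, with intermediate measurements, the simulation is exact and efficient at any depth. Polynomial-time simulation of all concordant computations remains open.
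\end{abstract}

\maketitle

One way to learn what a quantum computer needs is to take something away and ask whether a classical computer can then keep up. For pure states, taking away entanglement has this effect~\cite{Jozsa03,Vidal03}. For mixed states the situation is less clear. The one-clean-qubit model~\cite{Knill98} appears to be powerful while generating little entanglement, and it has been suggested that quantum discord~\cite{Ollivier01} is responsible~\cite{Datta08}. The corresponding test is whether computations without discord, called concordant, can be simulated.

Eastin~\cite{Eastin10} showed that they can if the input is a product state and every gate acts on one or two qubits. His algorithm replaces each gate by a permutation of labels and a change of local eigenbases. To find the replacement, it determines which labels on the support of the gate are degenerate. He observed that this test is NP-hard for larger gates, so that he could treat them only for nondegenerate or low-rank inputs. He left open larger gates, qudits, approximate concordance, and intermediate measurements.

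Cable and Browne~\cite{Cable15} made the algorithm exact and showed that the new bases can often be read from the gate alone. Their local-basis finder handles larger gates and qudits, but it halts when a gate admits incompatible output bases. They also stressed that algorithms of this type tolerate no numerical error. More recently, Das, Manna, and Madhok~\cite{Das25} characterized the degeneracies for which the finder can fail and replaced the test by access to records in an environment. Das and Priyadarshi~\cite{Das26} based a verification protocol on hidden degeneracy. Both papers list the general problem as open.

The starting point here is that a simulator does not need the exact degeneracy. The amount by which a degeneracy is broken can be estimated by sampling, and a degeneracy that is broken only slightly can be treated as intact. The difficulty is that earlier errors corrupt later estimates. I control this feedback in three ways and obtain, for arbitrary gates of bounded size, a polynomial-time simulation at logarithmic depth, a polynomial-time simulation at any depth under a gap condition, and a simulation of every concordant computation in time subexponential in the number of gates. A separate method shows that, in odd prime dimension, circuits of Clifford and Toffoli gates can be simulated without finding the eigenbases at all. These results stop short of a polynomial-time algorithm for every concordant computation.

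Section~\ref{sec:notation} fixes notation, and Sec.~\ref{sec:concordance} proves the lemmas on which the simulations rest. Arbitrary gates are treated in Sec.~\ref{sec:arbitrary} and Toffoli gates in Sec.~\ref{sec:toffoli}. Section~\ref{sec:extensions} records some extensions, and the conclusion describes the case that remains.

\section{Notation\label{sec:notation}}

Sets of qudits are written in calligraphic font and projectors in blackboard font. The time step appears as a superscript on operators and as a subscript on numbers. Thus the gate $G^t$ has support $\set{G}^t$ and takes $\rho^{t-1}$ to $\rho^t$. Until Sec.~\ref{sec:toffoli}, each support contains at most $k$ qudits and has dimension at most $D$, where $k$ and $D$ are constants on which $O(\cdot)$ may depend.

I write $\langle A,B\rangle=\tr(A^\dagger B)$ and use $\norm{\cdot}$ for the associated norm, $\norm{\cdot}_1$ for the trace norm, and $\Ex$ for expectation. An operator on a support is extended by the identity when it multiplies a state, but its own norm is evaluated on the support. The square root of a state is a unit vector, and
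\begin{align}
\tfrac12\norm{\rho-\sigma}_1\le\norm{\sqrt\rho-\sqrt\sigma}\le\norm{\rho-\sigma}_1^{1/2}\;.\label{eq:PS}
\end{align}
The first inequality follows from Cauchy--Schwarz, and the second is that of Powers and St{\o}rmer~\cite{Powers70}. To simulate a computation with error $\epsilon$ is to sample classically from a distribution within total variation distance $\epsilon$ of its output.

\section{Concordance\label{sec:concordance}}

\subsection{Concordant computations}

A qudit has zero discord in a state $\rho$ exactly when $\rho$ commutes with the projectors onto some orthonormal basis of that qudit~\cite{Ollivier01}. I then call the qudit classical and the basis a local eigenbasis. A unitary acting on other qudits does not change the local eigenbases. A state is concordant if all its qudits are classical, in which case it is diagonal in the product of any choice of local eigenbases.

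The following is the model of Ref.~\cite{Eastin10}, with larger gates allowed.

\begin{defn}
A conventional computation consists of a product state $\rho^0$ on $n$ qudits, diagonal in the standard basis with rational entries, followed by $T\ge2$ unitary gates and then by single-qudit measurements. The gates and measurements can be computed to $N$ digits in time $\poly(N)$. The computation is concordant if every $\rho^t$ is concordant.
\end{defn}

Several of the results need only an approximate form of this promise.

\begin{defn}\label{def:approx}
A computation is $\eta$-concordant if, for each $t$, there is a product basis of $\set{G}^t$ whose dephasing map $\mathrm{M}^t$ satisfies $\norm{(1-\mathrm{M}^t)\sqrt{\rho^t}}\le\eta$.
\end{defn}

The map $\mathrm{M}^t$ is an orthogonal projection on the space of operators. Concordant computations are $0$-concordant. By Eq.~(\ref{eq:PS}), a computation is $\eta$-concordant if each $\rho^t$ is within $\eta^2$ of a concordant state in trace norm.

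\subsection{Splittings}

Let $\rho$ be concordant, and let $\{\ket{i}\}$ be a product of local eigenbases for a set $\set{G}$ of qudits. Then $\sqrt\rho=\sum_i\ket{i}\bra{i}\otimes s_i$ for some operators $s_i$ on the other qudits. I call the numbers
\begin{align*}
\Delta_{ii'}=\norm{s_i-s_{i'}}
\end{align*}
the splittings of $\rho$ on $\set{G}$. Two labels are degenerate in the sense of Ref.~\cite{Eastin10} when their splitting is zero.

\begin{lem}\label{lem:split}
For any operator $A$ on $\set{G}$,
\begin{align}
\norm{[\sqrt\rho,A]}^2=\sum_{i,i'}\lvert\bra{i}A\ket{i'}\rvert^2\Delta_{ii'}^2\;.\label{eq:skew}
\end{align}
\end{lem}
\begin{proof}
The commutator is the sum of the orthogonal terms $\bra{i}A\ket{i'}\,\ket{i}\bra{i'}\otimes(s_i-s_{i'})$.
\end{proof}

The splittings are therefore the singular values of the map $A\mapsto[\sqrt\rho,A]$, and the matrix units $\ket{i}\bra{i'}$ are its singular vectors. In particular, the splittings do not depend on the choice of local eigenbases, and a gate with support $\set{G}$ that preserves concordance does not change them. For Hermitian $A$, Eq.~(\ref{eq:skew}) is twice the Wigner--Yanase skew information~\cite{Wigner63}, which was related to discord in Ref.~\cite{Girolami13}.

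\subsection{Surrogate circuits}

Following Eastin, I replace each gate by one of the form
\begin{align*}
F^t=U^tP^t{U^{t-1}}^\dagger\;.
\end{align*}
Here $P^t$ permutes the standard basis of $\set{G}^t$, and $U^t$ is a product of single-qudit unitaries that agrees with $U^{t-1}$ outside $\set{G}^t$, with $U^0=I$. Unlike Eastin, I do not require the replacement to be exact. I call any such sequence a surrogate.

Let $\sigma^0=\rho^0$ and $\sigma^t=F^t\sigma^{t-1}{F^t}^\dagger$. The state $\sigma^t$ is diagonal in the basis given by $U^t$. Its eigenvalues $\lambda_t(x)$ are those of the input, permuted by $P^t\cdots P^1$. The output of a surrogate is sampled by drawing an input label, applying the permutations, and measuring the resulting product state. Define the error and the defect at step $t$ by
\begin{align*}
e_t&=\norm{\sqrt{\rho^t}-\sqrt{\sigma^t}}\;,\\
\delta_t&=\norm{G^t\sqrt{\sigma^{t-1}}{G^t}^\dagger-\sqrt{\sigma^t}}\;.
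\end{align*}
Unitary invariance and the triangle inequality give
\begin{align}
e_t\le e_{t-1}+\delta_t\;,\qquad\delta_t\le e_{t-1}+e_t\;.\label{eq:triangle}
\end{align}
By Eq.~(\ref{eq:PS}), a surrogate simulates the computation with error at most $e_T\le\sum_t\delta_t$. The defects do not involve the true state, and they can be estimated.

\begin{lem}\label{lem:estimate}
Given $P^1,\dots,P^{t-1}$, the splittings of $\sigma^{t-1}$ on $\set{G}^t$ can be estimated to within $\zeta$, with failure probability $\beta$, in time $\poly(n,T,1/\zeta,\log(1/\beta))$. These estimates determine $\delta_t$ to within $\sqrt{D}\zeta$, simultaneously for all choices of $P^t$ and of the bases.
\end{lem}
\begin{proof}
Write a label as $(i,w)$, with $i$ on $\set{G}^t$ and $w$ elsewhere. Then
\begin{align*}
\Delta_{ii'}^2=\Ex_w\Bigl(\sqrt{\lambda_{t-1}(i|w)}-\sqrt{\lambda_{t-1}(i'|w)}\Bigr)^2\;,
\end{align*}
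where $w$ has its marginal distribution under $\lambda_{t-1}$. It is sampled by running the permutations forward. The conditional probabilities are found by running them backward from the at most $D$ labels $(i,w)$. The quantity averaged lies in $[0,1]$, so $O(\zeta^{-4}\log(2/\beta))$ samples give every $\Delta^2_{ii'}$ to within $\zeta^2$, and hence every $\Delta_{ii'}$ to within $\zeta$.

Since $\delta_t=\norm{[\sqrt{\sigma^{t-1}},{F^t}^\dagger G^t]}$, Lemma~\ref{lem:split} gives
\begin{align}
\delta_t^2=\sum_{i,i'}\lvert W_{ii'}\rvert^2\Delta_{ii'}^2\;,\label{eq:defect}
\end{align}
where $W={P^t}^\dagger{U^t}^\dagger G^tU^{t-1}$ is a unitary on $\set{G}^t$. The last claim follows from the triangle inequality and $\sum\lvert W_{ii'}\rvert^2\le D$.
\end{proof}

The next lemma is a robust form of Lemma~2 of Ref.~\cite{Eastin10}. It says that even an inaccurate surrogate can be continued without amplifying its error.

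\begin{lem}\label{lem:continue}
Consider an $\eta$-concordant computation.

(i) Given a surrogate for the first $t-1$ gates, let $B=G^t\sqrt{\sigma^{t-1}}{G^t}^\dagger$. There is a choice of $F^t$ with $\delta_t\le\sqrt2\,\norm{(1-\mathrm{M}^t)B}$.

(ii) Any surrogate for the first $s$ gates can be continued through the next $b$ gates in such a way that
\begin{align*}
\sum_{t=s+1}^{s+b}\delta_t^2\le4b\,(e_s+\sqrt2\,b\eta)^2\;.
\end{align*}
\end{lem}
\begin{proof}
On $\set{G}^t$, let $U^t$ give the basis of Def.~\ref{def:approx}. The matrix with entries $\lvert\bra{i'}{U^t}^\dagger G^tU^{t-1}\ket{i}\rvert^2$ is doubly stochastic. By Birkhoff's theorem it is the mean of a random permutation matrix, which I take as $P^t$. Then $\Ex\sqrt{\sigma^t}=\mathrm{M}^tB$, so
\begin{align*}
\Ex\delta_t^2=2-2\langle B,\mathrm{M}^tB\rangle=2\norm{(1-\mathrm{M}^t)B}^2\;.
\end{align*}
This proves (i). Now let $A=\sqrt{\rho^t}$, so that $\norm{A-B}=e_{t-1}$. Then
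\begin{align*}
\Ex e_t^2&=2-2\langle A,\mathrm{M}^tB\rangle\\
&=e_{t-1}^2+2\langle(1-\mathrm{M}^t)A,(1-\mathrm{M}^t)B\rangle\\
&\le e_{t-1}^2+2\eta(\eta+e_{t-1})\le(e_{t-1}+\sqrt2\,\eta)^2\;.
\end{align*}
If this random choice is made at $b$ successive steps, Minkowski's inequality gives $(\Ex e_t^2)^{1/2}\le e_s+\sqrt2\,b\eta$ at each of them. By Eq.~(\ref{eq:triangle}), the bound in (ii) holds in expectation, and hence for some choice.
\end{proof}

Finally, the simulator must be able to search over local bases. It stores them with finitely many digits, a stored matrix standing for the nearest unitary.

\begin{lem}\label{lem:optimize}
Consider a real polynomial of bounded degree in the real and imaginary parts of the entries of $m$ unitaries of bounded size, with efficiently computable coefficients of size $\poly(m)$. Unitaries that minimize it to within $2^{-N}$ can be found in time $2^{O(m)}\poly(N)$.
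\end{lem}
\begin{proof}
Renegar~\cite{Renegar92} showed that the solvability of $r$ polynomial equations and inequalities of degree $g$, in $v$ real variables with $L$-bit integer coefficients, can be decided in time $(rg)^{O(v)}\poly(L)$. Round the coefficients, and express the unitarity of all the matrices as one quartic equation. Bisection finds the minimum to the required accuracy. A point nearly attaining it is located by adding the constraint of lying in a ball, and repeatedly covering that ball by $2^{O(v)}$ balls of half the radius. Throughout, $r\le3$ and $v=O(m)$.
\end{proof}

\section{Simulating arbitrary gates\label{sec:arbitrary}}

Lemma~\ref{lem:continue} shows that good surrogates exist, but its proof uses the true bases. A simulator that instead minimizes each defect in turn is only assured that $\delta_t\le\sqrt2\,e_{t-1}$, which allows the error to grow exponentially. The following subsections limit this growth and thereby prove Theorem~\ref{thm:main}.

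Say that a concordant computation has a gap $(\theta,\gamma)$ if no splitting of any $\rho^{t-1}$ on $\set{G}^t$ lies strictly between $\theta$ and $\gamma$. Here $0\le\theta<\gamma\le1$.

\begin{thm}\label{thm:main}
Consider a conventional concordant computation with $n$ qudits, $T$ arbitrary gates of bounded size, and depth $h$.

(a) It can be simulated with error $\epsilon$ in time $2^{O(h)}\poly(n,T,1/\epsilon)$.

(b) It can be simulated with error $\epsilon$ in time $2^{O(\sqrt{T\log T})}\poly(n,1/\epsilon)$.

(c) If it has a gap $(\theta,\gamma)$ with $\gamma\ge32\sqrt{D}\,T\theta$, then, given $\gamma$, it can be simulated with error $\epsilon+\sqrt{D}\,T\theta$ in time $\poly(n,T,1/\gamma,\log(1/\epsilon))$.

Parts (a) and (b) also hold for $\eta$-concordant computations, with the error increased by $2^{O(h)}T\eta$ and $2^{O(\sqrt{T\log T})}\eta$, respectively.
\end{thm}

Part (a) is polynomial at logarithmic depth, where unrestricted circuits with classical pre- and post-processing can factor integers~\cite{Cleve00}. Part (c) places no restriction on the depth or on the splittings outside one window. In particular, it allows the exponentially small splittings that make the exact test hard.

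In each proof, $\beta$ is chosen so that all uses of Lemma~\ref{lem:estimate} succeed except with probability $\epsilon/4$, and the final measurement is sampled with error $\epsilon/4$. It then suffices to make $e_T$ at most $\epsilon/2$ plus the stated additional error.

\subsection{Checking a surrogate}

A proposed surrogate can be checked, whatever its origin. This already limits the power of concordant computation at every depth.

\begin{thm}\label{thm:MA}
Suppose that a language is decided with bounded error by a polynomial-time uniform family of conventional computations with gates of bounded size, followed by classical polynomial-time processing. If the computations are $\eta$-concordant with $\eta\le1/(100T^2)$, then the language is in $\mathrm{MA}\cap\mathrm{coMA}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:continue}(ii) with $s=0$ and $b=T$, and Cauchy--Schwarz, some surrogate has $\sum_t\delta_t\le2\sqrt2\,T^2\eta<0.03$. The sum stays below $0.04$ when the bases are rounded to $O(\log T)$ digits. This surrogate is the witness.

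The verifier uses Lemma~\ref{lem:estimate} to estimate the sum to within $0.01$, and rejects if the estimate exceeds $0.05$. With high probability the honest witness passes, and any witness that passes has error at most $0.06$. Sampling the surrogate then distinguishes acceptance probability at least $2/3$ from at most $1/3$. The same procedure certifies either answer.
\end{proof}

\subsection{Shallow circuits}

For part (a), choose each $F^t$ in turn so that its defect is within $\zeta$ of the smallest possible. By Lemmas~\ref{lem:estimate} and~\ref{lem:optimize}, this takes time $\poly(n,T,1/\zeta,\log(1/\epsilon))$. The point of the proof is that a defect is affected only by errors in its causal past.

Write $s\prec t$ if a time-ordered chain of gates leads from $G^s$ to $G^t$, with consecutive gates sharing a qudit. I claim that
\begin{align}
\delta_t\le\zeta+\sqrt2\,\eta+\sqrt2\sum_{s\prec t}\delta_s\;.\label{eq:cone}
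\end{align}

To see this, delete from the first $t-1$ steps of both circuits every gate not in the past of $G^t$, and call the resulting states $\rho'$ and $\sigma'$. The deleted gates act outside $\set{G}^t$ and can be commuted to the end. Hence $\rho^{t-1}$ and $\sigma^{t-1}$ are obtained from $\rho'$ and $\sigma'$ by unitaries acting outside $\set{G}^t$. Such unitaries change neither the defect at step $t$ nor the quantity
\begin{align*}
\nu(\tau)=\norm{(1-\mathrm{M}^t)(G^t\sqrt\tau\,{G^t}^\dagger)}\;.
\end{align*}
Applied to each retained gate, the same observation shows that the deletion leaves its defect unchanged. Equation~(\ref{eq:triangle}) for the reduced circuits therefore gives $\norm{\sqrt{\rho'}-\sqrt{\sigma'}}\le\sum_{s\prec t}\delta_s$, and so
\begin{align*}
\nu(\sigma^{t-1})=\nu(\sigma')\le\nu(\rho')+\sum_{s\prec t}\delta_s\le\eta+\sum_{s\prec t}\delta_s\;.
\end{align*}
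Equation~(\ref{eq:cone}) now follows from Lemma~\ref{lem:continue}(i).

The past of a gate in layer $\ell$ contains at most $k^m$ gates of layer $\ell-m$. Put $\kappa=\zeta+\sqrt2\,\eta$. By induction, the defects in layer $\ell$ are at most $y_\ell$, where
\begin{align*}
y_\ell=\kappa+\sqrt2\sum_{m=1}^{\ell-1}k^my_{\ell-m}\;.
\end{align*}
Here $y_1=\kappa$ and $y_\ell=\kappa+k(y_{\ell-1}-\kappa)+\sqrt2\,ky_{\ell-1}\le3ky_{\ell-1}$. Consequently $e_T\le T(3k)^h\kappa$. Taking $\zeta=\epsilon/(2T(3k)^h)$ proves Theorem~\ref{thm:main}(a).

\subsection{Searching several gates at once}

For part (b), divide the circuit into stretches of $b=\lceil\sqrt{T\log_2T}\,\rceil$ consecutive gates, the last possibly shorter. For each stretch in turn, enumerate the at most $(D!)^b$ sequences of permutations.

The splittings of the surrogate depend on the permutations but not on the bases, so for each sequence they need be estimated only once. By Eq.~(\ref{eq:defect}), the estimate of $\sum\delta_t^2$ over the stretch is then a polynomial of bounded degree in $O(b)$ single-qudit unitaries. Minimize it using Lemma~\ref{lem:optimize}, and keep the best sequence. In time $2^{O(b)}\poly(n,T,1/\zeta,\log(1/\epsilon))$ this yields a continuation for which $(\sum\delta_t^2)^{1/2}$ is within $\zeta$ of the smallest possible.

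Suppose the error at the start of the stretch is $e$. By Lemma~\ref{lem:continue}(ii), Eq.~(\ref{eq:triangle}), and Cauchy--Schwarz, the error at its end is at most
\begin{align*}
e+\sqrt b\,\bigl[2\sqrt b\,(e+\sqrt2\,b\eta)+\zeta\bigr]\le(2b+1)e+3b^2(\eta+\zeta)\;.
\end{align*}
A stretch thus multiplies the error by a factor linear in its length, rather than exponential. After $\lceil T/b\rceil$ stretches,
\begin{align*}
e_T\le3b^2(2b+2)^{\lceil T/b\rceil}(\eta+\zeta)=2^{O(\sqrt{T\log T})}(\eta+\zeta)\;.
\end{align*}
Taking $\zeta=2^{-O(\sqrt{T\log T})}\epsilon$ proves Theorem~\ref{thm:main}(b).

\subsection{Diagnosing approximate degeneracy\label{subsec:gap}}

For part (c), sampling is used only to decide which splittings are small. The bases are then computed from those decisions to many digits, so that sampling noise never enters them. The algorithm is shown in Fig.~\ref{fig:gap}.

\begin{figure*}
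\begin{flushleft}
\texttt{01\quad $U^0:=I$}\\
\texttt{02\quad For each gate $G$ in turn, with support $\set{G}$:}\\
\texttt{03\quad\qquad Estimate the splittings of the surrogate on $\set{G}$ to within $\gamma/4$.}\\
\texttt{04\quad\qquad Group the basis vectors whose estimated splitting is below $\gamma/2$.}\\
\texttt{05\quad\qquad Let $\proj{Q}^c$ be the projector onto group $c$.}\\
\texttt{06\quad\qquad Choose the surrogate gate $F$ to minimize $\Phi=\sum_c\norm{G\proj{Q}^cG^\dagger-F\proj{Q}^cF^\dagger}^2$ to high precision.}\\
\texttt{07\quad Sample the output of the surrogate.}
\end{flushleft}
\caption{Pseudocode for simulating a concordant computation with a gap $(\theta,\gamma)$.\label{fig:gap}}
\end{figure*}

For a concordant state $\rho$ and a set $\set{A}$ of qudits, let $\mathsf{N}_\set{A}(\rho)$ be the span of the matrix units on $\set{A}$ whose splitting is less than $\gamma$. By Lemma~\ref{lem:split}, this space does not depend on the choice of local eigenbases and is unchanged by gates acting outside $\set{A}$. For a single qudit $j$, I write $\mathsf{N}_j(\rho)$.

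Fix a step $t$, and abbreviate $G=G^t$, $\set{G}=\set{G}^t$, and $\mathsf{N}=\mathsf{N}_\set{G}(\rho^{t-1})$. Splittings obey the triangle inequality and $2\theta<\gamma$, so having splitting at most $\theta$ is an equivalence relation on labels. Let $\proj{P}^c$ project onto its classes. For $\theta=0$ these are the subsystem eigenprojectors of Ref.~\cite{Cable15}. The space $\mathsf{N}$ is the algebra of operators commuting with every $\proj{P}^c$, and
\begin{align}
\dist(A,\mathsf{N})^2=\tfrac12\sum_c\norm{[A,\proj{P}^c]}^2\;.\label{eq:dist}
\end{align}
Moreover, $\mathsf{N}_\set{G}(\rho^t)=G\mathsf{N}G^\dagger$. The class projectors are the minimal projectors in the center of the algebra, so those of $\rho^t$ are $G\proj{P}^cG^\dagger$.

The next lemma passes information from one gate to the next gate on the same qudit.

\begin{lem}\label{lem:wire}
Let $\rho$ be $\rho^{t-1}$ or $\rho^t$, and let $Q$ act on a qudit $j\in\set{G}$. Then
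\begin{align*}
\dist(Q,\mathsf{N}_j(\rho))&\le\dist(Q\otimes I,\mathsf{N}_\set{G}(\rho))\\
&\le\sqrt{D}\,\dist(Q,\mathsf{N}_j(\rho))\;.
\end{align*}
\end{lem}
\begin{proof}
In local eigenbases, $\ket{a}\bra{a'}\otimes I=\sum_r\ket{a,r}\bra{a',r}$. The squared splitting of $a$ and $a'$ on qudit $j$ is the sum of the squared splittings of these terms on $\set{G}$. Because of the gap and $\sqrt{D}\theta<\gamma$, it is less than $\gamma^2$ exactly when every term lies in $\mathsf{N}_\set{G}(\rho)$. The number of terms outside $\mathsf{N}_\set{G}(\rho)$ is therefore zero if $\ket{a}\bra{a'}\in\mathsf{N}_j(\rho)$, and between $1$ and $D$ otherwise. Different pairs $(a,a')$ contribute orthogonal terms, which gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Assume before step $t$ that $e_{t-1}\le\gamma/16$, and that for every qudit $j$ each projector of the surrogate basis is within $\xi$ of $\mathsf{N}_j(\rho^{t-1})$. Here $\xi$ is a precision parameter, smaller than $\gamma$ by a sufficiently large constant factor. Initially these assumptions hold for any $\xi>0$.

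\textbf{Point 1:} Each vector $v$ of the surrogate basis on $\set{G}$ is within $O(\xi)$ of the range of some $\proj{P}^{c(v)}$.

The projector $\ket{v}\bra{v}$ is a product of single-qudit projectors. By Lemma~\ref{lem:wire}, Eq.~(\ref{eq:dist}), and the product rule for commutators, its distance from $\mathsf{N}$ is $O(\xi)$. The square of this distance is
\begin{align*}
1-\sum_c\norm{\proj{P}^cv}^4\ge1-\max_c\norm{\proj{P}^cv}^2\;.
\end{align*}

\textbf{Point 2:} Line 4 groups the vectors according to $c(v)$, and $\norm{\proj{Q}^c-\proj{P}^c}=O(\xi)$.

By Point 1, $\ket{v}\bra{v'}$ is within $O(\xi)$ of $\mathsf{N}$ if $c(v)=c(v')$, and of the orthogonal complement of $\mathsf{N}$ otherwise. Its commutator with $\sqrt{\rho^{t-1}}$ accordingly has norm at most $\theta+O(\xi)$ or at least $\gamma-O(\xi)$. Replacing $\rho^{t-1}$ by $\sigma^{t-1}$ changes this norm by at most $2e_{t-1}\le\gamma/8$. The splitting of the surrogate is thus below $\gamma/4$ in the first case and above $3\gamma/4$ in the second, and the estimates separate the cases. Finally, Point 1 shows that $\proj{Q}^c-\proj{P}^c$ has norm $O(\xi)$ on every basis vector.

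\textbf{Point 3:} Line 6 finds a gate with $\Phi=O(\xi^2)$.

The projectors $G\proj{P}^cG^\dagger$ are diagonal in a product of local eigenbases of $\rho^t$, and by Point 2 they have the same ranks as the $\proj{Q}^c$. Some surrogate gate therefore satisfies $F\proj{Q}^cF^\dagger=G\proj{P}^cG^\dagger$ for all $c$, and it has $\Phi=O(\xi^2)$. Lemma~\ref{lem:optimize} finds the minimum to within $\xi^2$ in time $\poly(\log(1/\xi))$.

\textbf{Point 4:} $e_t\le e_{t-1}+\sqrt{D}\theta+O(\xi)$.

Points 2 and 3 give $\norm{[F^\dagger G,\proj{P}^c]}=O(\xi)$, so $F^\dagger G$ is within $O(\xi)$ of $\mathsf{N}$. By Lemma~\ref{lem:split},
\begin{align*}
\norm{G\sqrt{\rho^{t-1}}G^\dagger-F\sqrt{\rho^{t-1}}F^\dagger}&=\norm{[\sqrt{\rho^{t-1}},F^\dagger G]}\\
&\le\sqrt{D}\theta+O(\xi)\;.
\end{align*}
The claim follows from the triangle inequality. Because $F$ acts correctly on the true state, the previous error is not amplified.

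\textbf{Point 5:} The new basis projectors of each qudit $j$ are within $O(\xi)$ of $\mathsf{N}_j(\rho^t)$.

For $j\notin\set{G}$ nothing has changed. For $j\in\set{G}$ these projectors commute with every $F\proj{Q}^cF^\dagger$, which is within $O(\xi)$ of the class projector $G\proj{P}^cG^\dagger$. Apply Eq.~(\ref{eq:dist}) and Lemma~\ref{lem:wire} to $\rho^t$.

Each step thus multiplies $\xi$ by at most a constant $C>1$. As in Ref.~\cite{Jozsa03}, such growth is absorbed by carrying more digits. Start with $\xi=\gamma\epsilon/(C'TC^T)$ for a sufficiently large constant $C'$, which requires $O(T+\log(1/\gamma\epsilon))$ digits. Point 4 then gives $e_t\le\sqrt{D}\,T\theta+\gamma\epsilon/32$ for all $t$. This is at most $\gamma/16$, which closes the induction and gives the stated error.
\end{proof}

The gap condition holds automatically for two-qubit gates when the input qubits come from a fixed finite set of states. By Lemma~\ref{lem:continue}(ii) there is an exact surrogate, and all permutations of two bits are affine. Hence $\sqrt2\,\Delta_{ii'}=\norm{\sqrt{\lambda_0}-\sqrt{\lambda'}}$, where $\lambda'$ is the image of the input distribution under an affine involution. Under $\lambda'$, the polarization of each bit is, up to sign, a product of input polarizations.

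If every nonzero polarization is unchanged, then $-\sum\lambda'\log\lambda_0$ equals the entropy of $\lambda_0$, which is also the entropy of $\lambda'$, and so $\lambda'=\lambda_0$. Otherwise some nonzero polarization changes by at least a constant, because only finitely many of the products exceed half its magnitude. By Eq.~(\ref{eq:PS}), these computations have a gap $(0,\gamma)$ with constant $\gamma$.

\section{Simulating Toffoli gates\label{sec:toffoli}}

The gate that makes Eastin's test hard is the Toffoli gate. For circuits built from it and from Clifford gates, neither a depth bound nor a gap is needed. The simulator can carry a value for every basis that might be the true one, without ever learning which it is.

Let the qudits have prime dimension $d$, and let $\omega=e^{2\pi i/d}$. Define $X\ket{z}=\ket{z+1}$ and $Z\ket{z}=\omega^z\ket{z}$, and call products of these Weyl operators. A controlled phase gate with support $\set{G}$, of any size, is
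\begin{align*}
G\ket{z}=\omega^{f(z)}\ket{z}\;,\qquad f(z)=c\prod_{j\in\set{G}}z_j\;,\quad c\ne0\;.
\end{align*}
Conjugating the three-qudit gate by a Fourier transform on one qudit gives the Toffoli gate. Both gate sets in the following theorem are universal when discord is allowed~\cite{Shi03,Campbell12}.

\begin{thm}\label{thm:toffoli}
Let $d$ be an odd prime. Consider a circuit whose input is diagonal in the standard basis, with an efficiently samplable distribution. The circuit may contain Clifford gates, controlled phase gates, standard-basis measurements, and unrecorded random Weyl errors. Operations may depend on earlier measurement results.

Suppose that, conditioned on any record of results, the qudits in the support of each controlled phase gate are classical just before and just after that gate. Then the results can be sampled exactly and efficiently.

The same holds for $d=2$ if the Clifford gates are $H$ and $X$ and the local eigenbases in the hypothesis can be chosen real.
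\end{thm}

The hypothesis is weaker than concordance, since the other qudits may be entangled.

\subsection{The phase-space rules}

The simulator stores two vectors $q,p\in\mathbb{F}_d^n$. It draws $q$ from the input distribution and $p$ uniformly, and it updates them as follows.
\begin{itemize}
\item A measurement of qudit $j$ returns $q_j$, after which $p_j$ is redrawn uniformly.
\item The operator $X_j$ adds $1$ to $q_j$, and $Z_j$ subtracts $1$ from $p_j$.
\item For odd $d$, a Clifford gate applies the affine map by which it permutes the discrete Wigner function~\cite{Gross06}. For $d=2$, the gate $H_j$ exchanges $q_j$ and $p_j$.
\item A controlled phase gate replaces $p$ by $p-\nabla f(q)$, where $\nabla f$ is the formal gradient.
\end{itemize}
Each gate of bounded size costs a constant number of arithmetic operations.

These rules are not new. For odd $d$, the first three are the simulation of Refs.~\cite{Veitch12,Mari12}, and the last is the classical, or truncated Wigner, approximation to the gate. For qubits they are Spekkens's toy model~\cite{Spekkens07} with the Toffoli gate of Johansson and Larsson~\cite{Johansson19}. In general they give wrong answers. The content of Theorem~\ref{thm:toffoli} is that the absence of discord makes them exact.

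Say that a distribution $\mu$ represents $\rho$ if, for all $q$ and $u$,
\begin{align}
\sum_p\mu(q,p)\,\omega^{u\cdot p}=\bra{q-u/2}\rho\ket{q+u/2}\;.\label{eq:wigner}
\end{align}
This makes $\mu$ the Wigner function of $\rho$, up to the sign convention for $p$. For $d=2$ the right side is replaced by $\bra{q}\rho\ket{q+u}$, as for the rebit Wigner function~\cite{Delfosse15}.

\subsection{Coherences at a controlled phase gate}

Call an operator tame if the Weyl operators occurring in its expansion commute with one another and, for $d=2$, contain no factor $Y$. A slice of $\rho$ at qudit $j$ is an operator $\tr_{\bar\jmath}(\rho\,O)$, where $O$ acts on the other qudits and the trace is over them. If $j$ is classical, all its slices are diagonal in one basis, so they are normal and commute.

\begin{lem}\label{lem:phase}
Let $\rho$ be tame, and let $G$ be a controlled phase gate. Suppose the qudits of $\set{G}$ are classical in both $\rho$ and $\rho'=G\rho G^\dagger$, with real local eigenbases if $d=2$. Then $\rho'$ is tame. Moreover, if $\bra{z}\rho\ket{z+u}\ne0$, then either $z_j=u_j=0$ for some $j\in\set{G}$, or $u_j\ne0$ for at most two $j\in\set{G}$. For $d=2$, ``two'' can be replaced by ``one.''
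\end{lem}
\begin{proof}
\textbf{Point 1:} If single-qudit operators commute and each is a polynomial in some Weyl operator, then all are polynomials in the same Weyl operator.

Up to phases, two noncommuting Weyl operators are Clifford-equivalent to powers of $X$ and $Z$. The different powers of $X$ occupy different diagonals. A polynomial in $Z$ that commutes with a nonscalar polynomial in $X$ therefore commutes with some $X^a$, $a\neq0$, and is scalar because $d$ is prime.

\textbf{Point 2:} A normal form for $\rho$.

Since $\rho$ is tame, a slice taken with a Weyl operator $O$ is a polynomial in one Weyl operator. By Point 1, all slices at a given $j\in\set{G}$ are polynomials in the same one. Let $\set{X}$ consist of the $j\in\set{G}$ for which $\rho$ does not commute with $Z_j$. For such $j$, this Weyl operator can be taken to be $X_j$. For $d=2$ that is automatic. For odd $d$ it is achieved by conjugating with diagonal single-qudit Clifford gates, which commute with $G$ and affect neither the hypotheses nor the conclusions. Thus
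\begin{align*}
\rho=\sum_{w,R}B_{w,R}\otimes\ket{w}\bra{w}\otimes R\;.
\end{align*}
Here $w$ labels the standard basis of $\set{G}\setminus\set{X}$, $R$ is a Weyl operator outside $\set{G}$, and $B_{w,R}$ is a polynomial in the $X_j$ with $j\in\set{X}$. The $R$ that occur commute with one another, because $\rho$ is tame and the factors on $\set{G}$ commute. The gate acts on $B_{w,R}$ as a controlled phase on $\set{X}$ with coefficient $c_w=c\prod_lw_l$.

\textbf{Point 3:} If $\lvert\set{X}\rvert\ge3$ and $c_w\ne0$, then $B_{w,R}$ is scalar.

Suppose instead that it contains $X^u$ with $u\ne0$. Choose $j\in\set{X}$ so that the restriction $u'$ of $u$ to $\set{X}\setminus\{j\}$ is nonzero. Let $C\ne0$ be the polynomial in $X_j$ that multiplies $X^{u'}$. For labels $y$ of $\set{X}\setminus\{j\}$, put $g(y)=c_w\prod_ly_l$. Taking the matrix element between $y+u'$ and $y$ shows that
\begin{align*}
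Z_j^{g(y+u')}\,C\,Z_j^{-g(y)}
\end{align*}
is a slice of $\rho'$ for every $y$.

Since $g$ has at least two variables, the polynomial $g(y+u')-g(y)$ is nonconstant. It has degree at most one in each variable, so it takes every value. The values $0$ and $1$ give slices $C_0$ and $Z_jC_1$, where $C_0$ and $C_1$ are conjugates of $C$ by powers of $Z_j$ and hence polynomials in $X_j$.

Normality of $Z_jC_1$ means that $C_1^\dagger C_1$ commutes with $Z_j$. It is therefore a nonzero scalar, and $C_1$ is invertible. Since the two slices commute, $C_0$ commutes with $Z_j$, so $C$ is scalar. Then $Z_j$ is itself a slice, and all slices of $\rho'$ at $j$ commute with it. Hence $\rho'$ commutes with $Z_j$, and so does $\rho$. This contradicts $j\in\set{X}$.

\textbf{Point 4:} For $d=2$, the same holds if $\lvert\set{X}\rvert=2$.

Label the two qubits $1$ and $2$. The gate takes $X_1$, $X_2$, and $X_1X_2$ to $X_1Z_2$, $Z_1X_2$, and $Y_1Y_2$. Either of the first two terms would give a slice $Z_j$ with $j\in\set{X}$, which is impossible as before. The third would give a slice $Y_1$, which has no real eigenbasis.

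\textbf{Point 5:} The conclusions hold.

A nonzero element $\bra{z}\rho\ket{z+u}$ has $u=0$ on $\set{G}\setminus\set{X}$, where $z$ equals some $w$. If $c_w=0$, the first alternative holds. If $c_w\ne0$, Points 3 and 4 give the second.

Those points also show that $G$ acts on each $B_{w,R}$ as a Clifford gate, and for $d=2$ as a Pauli gate. Each image is therefore tame. The slices of $\rho'$ at $j\in\set{X}$ are spanned by slices of these images, each a polynomial in one Weyl operator. By Point 1 they are polynomials in the same one. The qudits of $\set{G}\setminus\set{X}$ remain diagonal and no new $R$ appears, so $\rho'$ is tame.
\end{proof}

\subsection{Exactness of the rules}

\begin{proof}[Proof of Theorem~\ref{thm:toffoli}]
Fix a record of measurement results. Let $\rho$ be the corresponding unnormalized state, and let $\mu(q,p)$ be the probability that the simulator produces this record and holds $(q,p)$. I show by induction that $\rho$ is tame and that $\mu$ represents it. Both statements hold for the input.

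A measurement of qudit $j$ with result $m$ multiplies the right side of Eq.~(\ref{eq:wigner}) by the indicator of $u_j=0$ and $q_j=m$. The measurement rule does the same to the left side. In the Weyl expansion, the measurement removes the terms that do not commute with $Z_j$ and multiplies the others by powers of $Z_j$, which preserves tameness.

The rules for $X_j$ and $Z_j$ follow directly from Eq.~(\ref{eq:wigner}), and random errors follow by linearity. They only rescale the Weyl coefficients.

For odd $d$, Clifford gates preserve commutation relations and permute the Wigner function as stated~\cite{Gross06}. For $d=2$, Eq.~(\ref{eq:wigner}) is equivalent to
\begin{align*}
\sum_{q,p}\mu(q,p)(-1)^{v\cdot q+u\cdot p}=\tr(\rho X^uZ^v)\;.
\end{align*}
The gate $H_j$ exchanges $u_j$ and $v_j$, with a sign only when $u_j=v_j=1$. Those coefficients vanish by tameness, so exchanging $q_j$ and $p_j$ is correct, and tameness is preserved.

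Finally, consider a controlled phase gate. Lemma~\ref{lem:phase} shows that tameness is preserved. For odd $d$, the rule multiplies the left side of Eq.~(\ref{eq:wigner}) by $\omega^{-u\cdot\nabla f(q)}$, while the gate multiplies the right side by $\omega^{f(q-u/2)-f(q+u/2)}$. Wherever the right side is nonzero, Lemma~\ref{lem:phase} shows that $f(q+\tau u)$ is a polynomial of degree at most two in $\tau$. For such a polynomial,
\begin{align*}
f(q+u/2)-f(q-u/2)=u\cdot\nabla f(q)\;,
\end{align*}
so the two factors agree. For $d=2$ the degree is at most one, and $f(q+u)-f(q)=u\cdot\nabla f(q)$ gives the same conclusion.

Setting $u=0$ in Eq.~(\ref{eq:wigner}) and summing over $q$ shows that each record has the correct probability.
\end{proof}

The restriction to real bases for qubits cannot be dropped from this argument. The two-qubit controlled phase gate takes $X_1X_2$ to $Y_1Y_2$, and the rules give this term the opposite sign.

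\section{Extensions\label{sec:extensions}}

\subsection{Correlated inputs and blocks}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:MA} use the product form of the input only to sample labels and to evaluate their probabilities. They therefore apply to any diagonal input for which both tasks are efficient. The input must be known to the simulator, so these results do not by themselves break the protocol of Ref.~\cite{Das26}, in which it is withheld.

Since the local dimension is an arbitrary constant, a block of qubits can be treated as one qudit. Theorems~\ref{thm:main} and~\ref{thm:MA} thus cover computations in which discord and entanglement are confined to fixed blocks of bounded size.

\subsection{Combination with exact methods}

Theorem~\ref{thm:main} gives approximate samples, and it does not contain every circuit handled by the exact algorithms of Refs.~\cite{Eastin10,Cable15}. The methods can, however, be combined. When the surrogate is exact, Lemma~\ref{lem:estimate} decides with high probability whether a splitting is zero or at least $\gamma$. An exact algorithm can call this test at just those gates where its own method fails, and only those gates then need a gap $(0,\gamma)$.

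\section{Conclusion}

I have shown that the NP-hardness of diagnosing degeneracy does not prevent the simulation of concordant computations with larger gates. With arbitrary gates of bounded size, discord is necessary for a super-polynomial speedup at logarithmic depth, and at any depth when the splittings have a suitable gap. Without either condition, the classical cost is still subexponential in the number of gates, and the answer has a classical certificate. For Clifford and Toffoli gates in odd prime dimension, a super-polynomial speedup requires discord on the qudits of some Toffoli gate, even when measurements, feed-forward, and Weyl noise are allowed.

Whether every concordant computation can be simulated in polynomial time is still open. A counterexample would have to have super-logarithmic depth, fall outside Theorem~\ref{thm:toffoli}, and have splittings in every inverse-polynomial window to which Theorem~\ref{thm:main}(c) could be applied. In such a computation, neglecting the small splittings could produce errors that imitate the next larger ones, and so on up to the scale of the output. I do not know whether this effect can make a computation hard. Clifford and Toffoli gates on qubits, with complex local eigenbases allowed, form a natural case to examine next.

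\end{document}
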